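\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mv}[1]{\langle #1\rangle}

\begin{document}

\title[Restricted volumes and higher orthogonality relations]
{Restricted volumes and\\ higher orthogonality relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

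\begin{abstract}
Matsumura proved that a big class on a projective manifold has a Zariski
decomposition exactly when its restricted volume along a curve depends only
on the class of the curve. We solve the corresponding problem for
subvarieties of any dimension $d$ and for any pseudo-effective class $\alpha$.
The restricted volume depends only on the class of the subvariety if and only
if $\mv{\alpha^{k+1}}=P\cdot\mv{\alpha^k}$ for all $k\ge d$, where $P$ is the
positive part of $\alpha$. The same criterion holds on every compact K\"ahler
manifold once subvarieties are replaced by closed positive currents, and an
example shows that this replacement is necessary.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is a connected compact K\"ahler manifold of dimension
$n\ge2$ with a K\"ahler form $\omega$, $\alpha\in H^{1,1}(X,\RR)$ is a
pseudo-effective class, and $1\le d\le n-1$. Subvarieties are reduced and
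irreducible. When $X$ is projective, the restricted volume of a divisor $D$
along a $d$-dimensional subvariety $V$ is
\[
\vol_{X|V}(D)=\limsup_{m\to\infty}
\frac{\dim\mathrm{Im}\big(H^0(X,mD)\to H^0(V,mD|_V)\big)}{m^d/d!}
\]
(see \cite{ELMNP09}). Matsumura \cite{Mat13} and Hisamoto \cite{His12}
expressed this number by means of currents when $V$ is not contained in the
augmented base locus $\mathbb B_+(D)$. We work with the following general
form of their expression, which is Boucksom's mobile intersection number
\cite[Definition 3.2.1]{Bou02}.

\begin{defi}\label{def}
For a closed positive current $S$ of bidimension $(k,k)$ on $X$, set
\[
\vol_{X|S}(\alpha):=\lim_{\e\searrow0}\ \sup_T\int_{X\setminus Z(T)}T^k\wedge S .
\]
Here $T$ runs over the positive currents with analytic singularities in
$\alpha+\e\{\omega\}$, and $Z(T)$ is the polar set of $T$. If $S=[V]$ we
write $\vol_{X|V}(\alpha)$.
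\end{defi}

If $V$ is not contained in the non-K\"ahler locus $E_{nK}(\alpha)$, this is
the restricted volume of \cite{Mat13}, and it equals $\vol_{X|V}(D)$ for
$\alpha=c_1(D)$ (see \cite[Section 2]{CT22}). If $S$ is a smooth form, it
equals $\mv{\alpha^k}\cdot\{S\}$, where $\mv{\alpha^k}\in H^{k,k}(X,\RR)$ is
the movable intersection product.

The question raised in \cite{Mat13} is whether $\vol_{X|V}(\alpha)$ depends
only on the class of $V$. For big classes the answer is known in the two
extreme dimensions. Let $\alpha=P+\{N\}$ be the divisorial Zariski
decomposition. One says that $\alpha$ admits a Zariski decomposition if $P$ is
nef. For curves on a projective manifold, Matsumura
\cite[Theorems 1.1 and 1.5]{Mat13} proved that the answer is yes exactly when
$\alpha$ admits a Zariski decomposition, and that it is then yes in all
dimensions. For hypersurfaces the answer is always yes. This is due to
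Boucksom, Favre and Jonsson \cite{BFJ09} for divisor classes. On K\"ahler
manifolds it was obtained by Tosatti \cite[Corollary 1.3]{Tos26}, who combined
his proof of the transcendental Morse inequality with \cite{WN24,Vu23}.
To our knowledge, no criterion was known for $2\le d\le n-2$.

We show that the answer in dimension $d$ is governed by the relations
\begin{equation}\tag{$\mathrm O_d$}
\mv{\alpha^{k+1}}=P\cdot\mv{\alpha^{k}}\qquad\text{for } d\le k\le n-1 .
\end{equation}
The relation with $k=n-1$ is the orthogonality of divisorial Zariski
decompositions. It always holds \cite{BDPP13,WN19,Tos26}, although our proofs
do not use this fact. Each of the other relations can fail while all the rest
hold (Example \ref{flip}).

\begin{theo}\label{main}
Assume that $X$ is projective, and let $L$ be an ample divisor. Let $\Sigma$
be a countable union of proper subvarieties which contains $\Supp N$. For a
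pseudo-effective class $\alpha$ and $1\le d\le n-1$, the following are
equivalent.
\begin{enumerate}
\item The relations $(\mathrm O_d)$ hold.
\item $\vol_{X|V}(\alpha)=\mv{\alpha^k}\cdot V$ for every subvariety
$V\not\subseteq\Sigma$ of dimension $k\ge d$.
\item $\vol_{X|V}(\alpha)=\vol_{X|V'}(\alpha)$ for all cohomologous
$d$-dimensional subvarieties $V,V'\not\subseteq\Sigma$.
\item For infinitely many $m>0$, $\vol_{X|V}(\alpha)$ takes a single value on
the $d$-dimensional subvarieties $V\not\subseteq\Sigma$ which are complete
intersections of members of $|mL|$.
\end{enumerate}
\end{theo}

\begin{rem}
One may take for $\Sigma$ the non-nef locus $E_{nn}(\alpha)$, or
$E_{nK}(\alpha)$ if $\alpha$ is big. If $\alpha$ is the class of an
$\RR$-divisor, then $\mv{\alpha^k}$ is a real combination of algebraic
classes. In that case (2) shows that ``cohomologous'' may be replaced by
``numerically equivalent'' in (3).
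\end{rem}

In particular, invariance in one dimension implies invariance in all higher
dimensions. The link with Zariski decompositions is as follows. Recall that
$P$ is nef in codimension $d$ if $E_{nn}(P)$ contains no subvariety of
codimension at most $d$.

\begin{cor}\label{zariski}
The class $\alpha$ admits a Zariski decomposition if and only if
$(\mathrm O_d)$ holds and $P$ is nef in codimension $d$. Thus, if $X$ is
projective and $P$ is nef in codimension $d$, each condition of Theorem
\ref{main} is equivalent to the existence of a Zariski decomposition.
\end{cor}

Since $P$ is always nef in codimension one, Matsumura's Theorems 1.1 and 1.5
are the case where $d=1$ and $\alpha$ is big. For finitely generated divisors
the criterion has a direct geometric meaning.

\begin{cor}\label{fg}
Let $D$ be a big divisor with finitely generated section ring $R(D)$ on a
projective manifold $X$. Let $W$ be the total image of the indeterminacy locus
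of $X\dashrightarrow\mathrm{Proj}\,R(D)$. Then $\vol_{X|V}(D)$ depends only on
the numerical class of the $d$-dimensional subvariety
$V\not\subseteq\mathbb B_+(D)$ if and only if $\dim W<d$.
\end{cor}

Without projectivity, Theorem \ref{main} fails in every dimension $n\ge3$,
already for $d=1$ and big $\alpha$ (Example \ref{torus}). The statement which
holds on all compact K\"ahler manifolds uses currents.

\begin{theo}\label{main2}
For a pseudo-effective class $\alpha$ on a compact K\"ahler manifold $X$ and
$1\le d\le n-1$, the following are equivalent.
\begin{enumerate}
\item The relations $(\mathrm O_d)$ hold.
\item $\vol_{X|S}(\alpha)=\mv{\alpha^k}\cdot\{S\}$ for every $k\ge d$ and
every closed positive current $S$ of bidimension $(k,k)$ with no mass on
$\Supp N$.
\item $\vol_{X|S}(\alpha)=\vol_{X|S'}(\alpha)$ for all cohomologous closed
positive currents $S,S'$ of bidimension $(d,d)$ with $L^1$ coefficients.
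\item $\mv{(\pi^*\alpha)^d}=\pi^*\mv{\alpha^d}$ for every modification
$\pi:Y\to X$.
\item $\mv{(\pi^*\alpha)^d}\cdot\{E\}=0$ for every modification $\pi:Y\to X$
and every prime divisor $E\subset Y$ with $\pi(E)\subseteq E_{nn}(P)$.
\end{enumerate}
\end{theo}

Other comparisons between movable products and cup products can be found in
\cite{Pri13,NSV25}.

In Section 3 we prove that $(\mathrm O_d)$ is sufficient. We smooth $S$ by a
kernel on $X\times X$, and use $(\mathrm O_d)$ to show that no mass escapes
to the non-nef locus. The kernel and its iteration come from the
regularization of Dinh and Sibony \cite{DS04}. In Section 4 we prove the
converse. As in \cite{Mat13}, we compare general complete intersections with
special ones. This only gives information over subvarieties of dimension less
than $d$. The larger subvarieties of $E_{nn}(P)$ are handled by a
Khovanskii--Teissier inequality on exceptional divisors. Section 5 contains
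the examples.

\section{Preliminaries}

This section fixes the notation and collects some elementary lemmas. We put
$c:=n-d$.

\subsection{Currents and modifications}
We normalize $dd^c$ so that $dd^c\log|z|=\delta_0$, and write
$\gamma_\ph:=\gamma+dd^c\ph$. Positivity of currents is meant in the weak
sense of \cite[Chapter III]{Dem}. For a positive current $Q$ of bidimension
$(q,q)$ we put $\|Q\|:=\int\omega^q\wedge Q$.

A \emph{modification}, or \emph{model}, is a bimeromorphic holomorphic map
$Y\to X$ from a compact K\"ahler manifold. By Hironaka's theorems, any finite
set of models is dominated by a composition of blow-ups with smooth centers.
Classes on different models are multiplied on a common model, and pull-backs
are usually omitted from the notation.

A positive current $T=\gamma_\ph$ has \emph{analytic singularities} if there
is a modification $\pi$, isomorphic over the complement of
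$Z(T)=\{\ph=-\infty\}$, such that $\pi^*T=a+[F]$ with $a$ smooth and $F$ an
effective $\RR$-divisor. This property is stable under sums and under
pull-back to models. Demailly's theorem \cite{Dem92} gives, for every
$\gamma$-psh function $\ph$ and every $\e>0$, a $(\gamma+\e\omega)$-psh
function with analytic singularities which is less singular than $\ph$.
By Lemma \ref{approx}(a) below, Definition \ref{def} does not change if one
allows only the currents produced by that theorem.

Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-1$ and
$\chi(s)=s$ for $s\ge1$, and put
\[
\ph^{[t]}:=\chi(\ph+t)-t\qquad(t\ge1).
\]
Let $\ph\le0$ be $\omega$-psh with analytic singularities. Then $\ph^{[t]}$ is
smooth and $\omega$-psh, with values in $[-t,0]$. It equals $\ph$ on
$\{\ph\ge1-t\}$ and is less than $1-t$ elsewhere. Hence, for $Q$ closed and
positive, Stokes' theorem gives
\begin{equation}\label{mass}
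\int_{\{\ph>-\infty\}}\omega_\ph^i\wedge\omega^{q-i}\wedge Q\le\|Q\| .
\end{equation}

\subsection{The Hodge index theorem}
If $\Gamma$ is a product of $m-2$ nef classes on a compact K\"ahler $m$-fold,
the form $(x,y)\mapsto x\cdot y\cdot\Gamma$ on $H^{1,1}$ has at most one
positive eigenvalue (see \cite{DN06}). This gives the Khovanskii--Teissier
inequality: for nef classes $A,B$ and a product $\Gamma$ of $m-d$ nef classes,
\begin{equation}\label{KT}
A^{d-1}\cdot B\cdot\Gamma\ge(A^d\cdot\Gamma)^{1-1/d}(B^d\cdot\Gamma)^{1/d}.
\end{equation}
Here and below a zeroth power is read as $1$.

\subsection{Divisorial Zariski decompositions}
We refer to \cite{Bou04,Nak04}. The minimal multiplicity $\nu(\alpha,x)$ is
the increasing limit, as $\e\searrow0$, of the Lelong number at $x$ of a
current with minimal singularities in $\alpha+\e\{\omega\}$. If $\alpha$ is
big one may take $\e=0$. The non-nef locus is
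$E_{nn}(\alpha)=\{x:\nu(\alpha,x)>0\}$, and it is empty exactly when $\alpha$
is nef. The negative part $N=N(\alpha)$ is the effective $\RR$-divisor whose
coefficient along a prime divisor $E$ is $\inf_{x\in E}\nu(\alpha,x)$. Every
positive current in $\alpha$ dominates $[N]$, and $N(\alpha+\e\{\omega\})$
increases to $N$ as $\e\searrow0$. The class $P=\alpha-\{N\}$ is
pseudo-effective, and $E_{nn}(P)$ contains no divisor.

\subsection{Comparison of masses}
Let $Q$ be a closed positive current of bidimension $(q,q)$, and let $\gamma$
be a smooth closed real $(1,1)$-form. We need the comparison principle only
for smooth functions.

\begin{lemm}\label{comp}
Let $v,w$ be smooth $\gamma$-psh functions on an open set $U\subseteq X$, with
$\{v<w\}\Subset U$. Then
$\int_{\{v<w\}}\gamma_w^q\wedge Q\le\int_{\{v<w\}}\gamma_v^q\wedge Q$.
\end{lemm}

\begin{proof}
Put $g=w-v$. If $\zeta$ is smooth, nondecreasing and zero on $(-\infty,0]$,
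then
\[
\int\zeta(g)(\gamma_w^q-\gamma_v^q)\wedge Q
=-\int\zeta'(g)\,dg\wedge d^cg\wedge
\sum_{i=0}^{q-1}\gamma_w^i\wedge\gamma_v^{q-1-i}\wedge Q\le0 .
\]
Let $\zeta$ increase to the characteristic function of $(0,\infty)$.
\end{proof}

The next lemma is a quantitative case of the monotonicity of non-pluripolar
products \cite{BEGZ10,Vu21}. What matters for us is that its error term is
uniform in $Q$.

\begin{lemm}\label{mono}
Assume $-\omega\le\gamma\le\omega$, and let $\ph\le\psi<0$ be $\gamma$-psh
functions with analytic singularities. For $t>0$ and $0<\delta<1$,
\[
\int_{\{\ph\ge-t\}}\gamma_\ph^q\wedge Q\le
\int_{\{\psi>-t/\delta\}}\gamma_\psi^q\wedge Q+3^q\delta\|Q\| .
\]
In particular, if $T,T'$ are cohomologous positive currents with analytic
singularities and $T$ is more singular than $T'$, then
$\int_{X\setminus Z(T)}T^q\wedge Q\le\int_{X\setminus Z(T')}T'^q\wedge Q$.
\end{lemm}

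\begin{proof}
On $U=\{\ph>-\infty\}$ put $v=(1-\delta)\psi-t$. Then
\[
\{\ph\ge-t\}\subseteq\{v<\ph\}\subseteq\{\ph>-t/\delta\}
\subseteq\{\psi>-t/\delta\},
\]
and $0\le(\gamma+\delta\omega)_v\le\gamma_\psi+2\delta\omega$. Apply Lemma
\ref{comp} to $v$, $\ph$ and the form $\gamma+\delta\omega$, and expand
$(\gamma_\psi+2\delta\omega)^q$. By \eqref{mass}, the terms containing
$\delta$ contribute at most $((1+2\delta)^q-1)\|Q\|\le3^q\delta\|Q\|$. For the
last assertion, rescale $\omega$, add constants to the potentials, and let
$t\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Approximation of the positive part}\label{sec-approx}
Let $\theta$ be a smooth closed form in a pseudo-effective class $\beta$. Put
$H=\{\omega\}$ and $\e_j=2^{-j}$ for $j\ge1$. Apply Demailly's theorem to a
$(\theta+\e_{j+1}\omega)$-psh function with minimal singularities. We obtain a
positive current with analytic singularities
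\[
T_j=\theta+\e_j\omega+dd^c\ph_j
\]
such that $\ph_j$ is less singular than every $(\theta+\e_{j+1}\omega)$-psh
function. After adding constants we have $0>\ph_1\ge\ph_2\ge\cdots$. The
Lelong numbers $\nu(T_j,x)$ increase to $\nu(\beta,x)$, so the sets
$Z_j:=Z(T_j)$ increase to $E_{nn}(\beta)$. We call $(T_j)$ an
\emph{approximating sequence} of $\beta$.

\begin{lemm}\label{approx}
Let $S$ be a closed positive current of bidimension $(k,k)$.

{\rm(a)} $\vol_{X|S}(\beta)=\lim_j\int_{X\setminus Z_j}T_j^k\wedge S$. In
particular, $\vol_{X|S}(\beta)$ is additive in $S$.

{\rm(b)} If $S$ has no mass on $\Supp N$, then
$\vol_{X|S}(\alpha)=\vol_{X|S}(P)$.

{\rm(c)} If $\pi:Y\to X$ is a modification and $\Theta$ is a smooth closed
positive form on $Y$, then
$\vol_{Y|\Theta}(\pi^*\beta)=\vol_{X|\pi_*\Theta}(\beta)$.
\end{lemm}

\begin{proof}
(a) Let $s(\e)$ be the supremum in Definition \ref{def}. Lemma \ref{mono}
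gives $s(\e_{j+1})\le\int_{X\setminus Z_j}T_j^k\wedge S\le s(\e_j)$.

(b) Adding $[N]$ to currents in $P+\e H$ gives the inequality $\ge$.
Conversely, let $T\in\alpha+\e H$ be positive with analytic singularities.
Then $T-(1-\e)[N(\alpha+\e H)]$ is positive, and has analytic singularities
with the same polar set. Its class tends to $P$ as $\e\to0$. So for fixed
$\eta>0$ and small $\e$, we can add a K\"ahler form to it and obtain a current
in $P+\eta H$. This gives the inequality $\le$.

(c) Let $\omega_Y\ge\pi^*\omega$ be a K\"ahler form. The currents
$\pi^*T_j+\e_j(\omega_Y-\pi^*\omega)$ give the inequality $\ge$. Since
$\pi^*H$ is big, some class $C\pi^*H-\{\omega_Y\}$ contains a positive current
$T_0$ with analytic singularities. Let $T\in\pi^*\beta+\e\{\omega_Y\}$ be
positive with analytic singularities, where $C\e=\e_{j+1}$. Then $T+\e T_0$ is
the pull-back of a positive current in $\beta+\e_{j+1}H$. Thus
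$T+\e T_0+\e_{j+1}\pi^*\omega$ is more singular than $\pi^*T_j$. Lemma
\ref{mono} and (a) give the inequality $\le$.
\end{proof}

\emph{From now on $(T_j)$ is an approximating sequence of $P$.} We first
rescale $\omega$ so that $-\omega/2\le\theta\le\omega/2$. Then each $\ph_j$ is
$\omega$-psh, and $\mathrm{codim}\,Z_j\ge2$. Choose $\pi_j:X_j\to X$,
isomorphic over $X\setminus Z_j$, with $\pi_j^*T_j=a_j+[F_j]$. The divisor
$F_j$ is exceptional. The closed positive current
$\mv{T_j^k}:=\pi_{j*}a_j^k$ has $L^1$ coefficients and equals $T_j^k$ outside
$Z_j$. Put
\[
A_j:=\{a_j\}=P+\e_jH-F_j,\qquad B_j:=H-F_j .
\]
The classes $A_j$, $B_j$, $B_j-A_j$ and $2H-(B_j-A_j)$ are semipositive, that
is, they contain smooth semipositive forms.

For a class $\xi$ of bidegree $(n-k,n-k)$ on a model $\pi:Y\to X$, put
\[
R^k\cdot\xi:=\lim_{j\to\infty}A_j^k\cdot\xi .
\]
The limit exists. Indeed, $\xi$ is a difference of classes of smooth closed
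positive forms, and for such a form $\Theta$ Lemma \ref{approx} gives
\begin{equation}\label{R}
R^k\cdot\{\Theta\}=\vol_{X|\pi_*\Theta}(\alpha)
=\mv{(\pi^*\alpha)^k}\cdot\{\Theta\}.
\end{equation}
So $R^k$ is the movable product regarded on all models at once, as in
\cite{BFJ09}. It does not change if $(X,\alpha)$ is replaced by
$(Y,\pi^*\alpha)$.

For $l\ge j$ we have $F_l\ge F_j$ on a common model, so $A_j-A_l$ is
pseudo-effective. Therefore, for every product $\Gamma$ of $c$ nef classes on
a model,
\begin{equation}\label{sandwich}
R^d\cdot\Gamma\le R^{d-1}\cdot A_j\cdot\Gamma\le A_j^d\cdot\Gamma .
\end{equation}

\subsection{Numerical form of the relations}
Put
\[
\rho_{k,j}:=A_j^k\cdot F_j\cdot H^{n-1-k}\ge0,\qquad
\lambda_j:=A_j^d\cdot(H^c-B_j^c).
\]

\begin{lemm}\label{num}
{\rm(a)} $\mv{\alpha^{k+1}}=P\cdot\mv{\alpha^k}$ if and only if
$\rho_{k,j}\to0$ as $j\to\infty$.

{\rm(b)} $(\mathrm O_d)$ holds if and only if $\lambda_j\to0$.

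{\rm(c)} If $R^d\cdot F_j\cdot H^{c-1}=0$ for all $j$, then
$\mv{\alpha^{d+1}}=P\cdot\mv{\alpha^d}$.

{\rm(d)} If $R^d\cdot(H^c-B_j^c)=0$ for all $j$, then $(\mathrm O_d)$ holds.
\end{lemm}

\begin{proof}
The positive current $\pi_{j*}(a_j^k\wedge[F_j])$ has mass $\rho_{k,j}$, and
its class tends to $P\cdot\mv{\alpha^k}-\mv{\alpha^{k+1}}$. This proves (a).

We have $\lambda_j=A_j^d\cdot F_j\cdot\sum_{i=0}^{c-1}B_j^iH^{c-1-i}$. Since
$B_j-A_j$ and $A_j+2H-B_j$ are nef,
\[
\sum_{k=d}^{n-1}\rho_{k,j}\le\lambda_j\le C(n)\sum_{k=d}^{n-1}\rho_{k,j}.
\]
This proves (b).

For $1\le q\le c$, inequality \eqref{sandwich} with $\Gamma=B_j^qH^{c-q}$
gives
\[
A_j^d\cdot(H^q-B_j^q)H^{c-q}\le
R^d\cdot(H^q-B_j^q)H^{c-q}+(A_j^d\cdot H^c-R^d\cdot H^c).
\]
The last term tends to zero. Taking $q=1$ and $q=c$ gives (c) and (d).
\end{proof}

\section{Restricted volumes under the orthogonality relations}

For a closed positive current $S$ of bidimension $(d,d)$ put
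\[
\DD(S):=\mv{\alpha^d}\cdot\{S\}-\vol_{X|S}(P).
\]
This is additive and positively homogeneous in $S$. It vanishes if $S$ has
bounded coefficients, because then
$\int\mv{T_j^d}\wedge S=A_j^d\cdot\{S\}$. The goal of this section is to prove
that $(\mathrm O_d)$ implies $\DD=0$.

\subsection{Limits of smooth forms}
We first give a condition under which the vanishing of $\DD$ passes to a
limit.

\begin{lemm}\label{limit}
Let $S_t$ $(t=1,2,\dots)$ be cohomologous smooth closed positive forms of
bidimension $(d,d)$ converging to a current $S_\infty$. Assume the following.

{\rm(i)} There are $C,\kappa>0$ such that
$|\int\Phi\wedge(S_t-S_\infty)|\le Ce^{-\kappa t}\|\Phi\|_{C^2}$ for all $t$
and all smooth $(d,d)$-forms $\Phi$.

{\rm(ii)} For every $0<\eta\le1$,
\[
\lim_{l\to\infty}\limsup_{t\to\infty}
\int_{\{\ph_l<-\eta t\}}\mv{T_l^d}\wedge S_t=0 .
\]
Then $\DD(S_\infty)=0$.
\end{lemm}

\begin{proof}
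Fix $j$, and put $I_j=\int_{X\setminus Z_j}T_j^d\wedge S_\infty$. Let $\zeta$
be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[0,\infty)$. The form $\Phi_s:=\zeta(\ph_j+s)T_j^d$ is smooth on $X$, and
\begin{equation}\label{C2}
\|\Phi_s\|_{C^2}\le C_je^{C_js}\qquad(s\ge0).
\end{equation}
To see this, cover $X_j$ by finitely many charts. In each of them
$\ph_j\circ\pi_j$ is a smooth function plus $\sum m_i\log|g_i|$, where
$m_i>0$ and the $g_i$ are equations of the components of $F_j$. On the support
of $\pi_j^*\Phi_s=\zeta(\ph_j\circ\pi_j+s)a_j^d$ we thus have
$|g_i|^{-1}\le Ce^{Cs}$. The Jacobian of $\pi_j$ is a unit times a monomial in
the $g_i$. So the derivatives of $\ph_j\circ\pi_j$ and of $\pi_j^{-1}$ of order
at most three are bounded there by $Ce^{Cs}$, which gives \eqref{C2}.

We have $\int\Phi_s\wedge S_t\le\int\mv{T_j^d}\wedge S_t
=A_j^d\cdot\{S_\infty\}$. Letting $t\to\infty$ and then $s\to\infty$ gives
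$I_j\le A_j^d\cdot\{S_\infty\}$.

For a lower bound, fix $0<\delta<1$ and choose $0<\eta\le1$ with
$C_j\eta/\delta<\kappa$. Let $l\ge j$. Lemma \ref{mono}, applied to
$\ph_l\le\ph_j$ and $\gamma=\theta+\e_j\omega$, gives
\[
A_l^d\cdot\{S_\infty\}\le\int\Phi_{\eta t/\delta}\wedge S_t
+3^d\delta\|S_\infty\|+\int_{\{\ph_l<-\eta t\}}\mv{T_l^d}\wedge S_t .
\]
By (i), \eqref{C2} and the choice of $\eta$, the first term on the right tends
to $I_j$ as $t\to\infty$. Now let $l\to\infty$, using (ii), and then let
$\delta\to0$. We obtain
\[
\mv{\alpha^d}\cdot\{S_\infty\}\le I_j\le A_j^d\cdot\{S_\infty\}.
\]
The lemma follows on letting $j\to\infty$.
\end{proof}

Condition (ii) will be checked with the next lemma. Its proof is the usual
capacity estimate for sublevel sets (compare \cite{GZ07}).

\begin{lemm}\label{cap}
Let $(M,\Omega)$ be a compact K\"ahler manifold and $Q$ a closed positive
current of bidimension $(q,q)$ on $M$. Let $\ph\le0$ be $\Omega$-psh with
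analytic singularities, and let $w_t$ be smooth $\Omega$-psh functions with
$-t\le w_t\le0$. For $0<\eta\le1$,
\[
\limsup_{t\to\infty}\int_{\{\ph<-\eta t\}}\Omega_{w_t}^q\wedge Q\le
\Big(\frac2\eta\Big)^q\Big(\int_M\Omega^q\wedge Q
-\int_{\{\ph>-\infty\}}\Omega_\ph^q\wedge Q\Big).
\]
\end{lemm}

\begin{proof}
Put $v=\ph^{[\eta t+2]}$ and $w=\frac\eta2(w_t-t)$. Then
$\Omega_w\ge\frac\eta2\Omega_{w_t}$, and
\[
\{\ph<-\eta t\}\subseteq\{v<w\}\subseteq\{\ph<-\eta t/2\}.
\]
Lemma \ref{comp} and Stokes' theorem give
\[
\Big(\frac\eta2\Big)^q\int_{\{\ph<-\eta t\}}\Omega_{w_t}^q\wedge Q
\le\int_{\{\ph<-\eta t/2\}}\Omega_v^q\wedge Q
=\int_M\Omega^q\wedge Q-\int_{\{\ph\ge-\eta t/2\}}\Omega_\ph^q\wedge Q .
\]
Let $t\to\infty$.
\end{proof}

\subsection{Linearity of the restricted volume}

\begin{prop}\label{linear}
If $(\mathrm O_d)$ holds, then $\DD(S)=0$ for every closed positive current
$S$ of bidimension $(d,d)$.
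\end{prop}

\begin{proof}
\textbf{Step 1: the kernel.}
Let $p_1,p_2:X\times X\to X$ be the projections, put
$\Omega=p_1^*\omega+p_2^*\omega$, and let $r(x,y)$ be the distance from $x$ to
$y$. Let $\sigma$ be the blow-up of the diagonal $\Delta$, with exceptional
divisor $\widetilde\Delta$. For small $\tau>0$ the class
$\sigma^*\{\Omega\}-\tau\{\widetilde\Delta\}$ contains a K\"ahler form
$\widetilde\Omega$. Hence there is an $\Omega$-psh function $u\le0$ with
\[
\sigma^*\Omega_u=\widetilde\Omega+\tau[\widetilde\Delta],\qquad
u=\tau\log r+O(1).
\]
Put $\Omega_t:=\Omega+dd^cu^{[t]}$.

Near $\widetilde\Delta$ we use coordinates $(y,z_1,\dots,z_n)$ in which
$x-y=z_1(1,z_2,\dots,z_n)$, up to a permutation. With respect to $\Omega$, the
forms $dy_i$ and $dz_1$ are bounded, and $dz_2,\dots,dz_n$ are $O(r^{-1})$. So
outside $\Delta$ we have $|du|=O(r^{-1})$ and
\begin{equation}\label{kernel}
|\Omega_t|\le Cr^{-2},\qquad|\sigma_*\widetilde\Omega^n|\le Cr^{2-2n},
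\end{equation}
with $C$ independent of $t$. Moreover, as $t\to\infty$,
\begin{equation}\label{king}
\Omega_t^n\longrightarrow\tau^n[\Delta]+\sigma_*\widetilde\Omega^n .
\end{equation}
Indeed, any limit is closed and positive, and agrees with
$\sigma_*\widetilde\Omega^n$ outside $\Delta$. The difference is a multiple of
$[\Delta]$ by the support theorem. The multiple is determined by
$\sigma_*\{\widetilde\Omega\}^n=\{\Omega\}^n-\tau^n\{\Delta\}$.

Define
\[
K_tS:=p_{1*}(\Omega_t^n\wedge p_2^*S),\qquad
\Lambda S:=(p_1\sigma)_*\big(\widetilde\Omega^n\wedge(p_2\sigma)^*S\big).
\]
The maps $p_i\sigma$ are submersions, so $\Lambda$ is defined and weakly
continuous on currents. Both operators preserve bidimension, closedness and
positivity. The forms $K_tS$ are smooth, and their class does not depend on
$t$.

\smallskip
\textbf{Step 2: the limit of $K_tS$.}
The function $u^{[t]}-u^{[t+1]}$ takes values in $[0,1]$ and is supported in
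$\{r\le Ce^{-t/\tau}\}$. For a smooth $(d,d)$-form $\Phi$, integration by
parts gives
\[
\int\Phi\wedge(K_tS-K_{t+1}S)=\int(u^{[t]}-u^{[t+1]})
\sum_{i=0}^{n-1}\Omega_t^i\wedge\Omega_{t+1}^{n-1-i}
\wedge p_1^*dd^c\Phi\wedge p_2^*S .
\]
We integrate first in $x$ and use \eqref{kernel}. The integral of $r^{2-2n}$
over a ball of radius $r_0$ is $O(r_0^2)$. Summing over $t$, we see that
$K_tS$ has a limit $K_\infty S$ and that
\begin{equation}\label{rate}
\Big|\int\Phi\wedge(K_tS-K_\infty S)\Big|
\le Ce^{-2t/\tau}\|\Phi\|_{C^2}\|S\| .
\end{equation}

The same estimate holds for any closed current of order zero, with its total
mass in place of $\|S\|$. So $K_\infty$ is weakly continuous on families of
closed currents of bounded mass. By \eqref{king}, the identity
\begin{equation}\label{Kinf}
K_\infty S=\tau^nS+\Lambda S
\end{equation}
holds for smooth closed forms. The heat flow approximates any closed positive
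$S$ by smooth closed forms of the same bidegree and of bounded mass. Hence
\eqref{Kinf} holds for $S$.

\smallskip
\textbf{Step 3: the mass near the non-nef locus.}
Apply Lemma \ref{cap} on $X\times X$ with
\[
q=n,\qquad Q=p_1^*\mv{T_l^d}\wedge p_2^*S,\qquad
\ph=\ph_l\circ p_1,\qquad w_t=u^{[t]} .
\]
The current $Q$ is closed and positive, being the push-forward of
$a_l^d\wedge p_2^*S$ from $X_l\times X$. By Fubini's theorem,
\[
\int\Omega^n\wedge Q=\binom nd\|S\|\,A_l^d\cdot H^c,\qquad
\int_{\{\ph>-\infty\}}\Omega_\ph^n\wedge Q=\binom nd\|S\|\,A_l^d\cdot B_l^c .
\]
Therefore
\[
\limsup_{t\to\infty}\int_{\{\ph_l<-\eta t\}}\mv{T_l^d}\wedge K_tS
\le\Big(\frac2\eta\Big)^n\binom nd\|S\|\,\lambda_l .
\]
By $(\mathrm O_d)$ and Lemma \ref{num}(b), we have $\lambda_l\to0$. Together
with \eqref{rate}, this shows that Lemma \ref{limit} applies to $S_t=K_tS$.
By \eqref{Kinf}, for every closed positive $S$ we obtain
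\begin{equation}\label{rec}
\tau^n\DD(S)+\DD(\Lambda S)=0 .
\end{equation}

\smallskip
\textbf{Step 4: iteration.}
By \eqref{kernel}, $\Lambda$ is an integral operator whose kernel lies in
$L^p$ in each variable, uniformly in the other, for all $p<n/(n-1)$. As in
\cite{DS04}, Young's inequality shows that $\Lambda^mS$ has bounded
coefficients for some $m$. Then \eqref{rec} gives
$\DD(S)=(-\tau^{-n})^m\DD(\Lambda^mS)=0$.
\end{proof}

\subsection{An inequality along divisors}
The following consequence of Lemma \ref{limit} uses only the first relation in
$(\mathrm O_d)$. It is the main tool for the converse.

\begin{prop}\label{teissier}
Assume $\mv{\alpha^{d+1}}=P\cdot\mv{\alpha^d}$. Let $E\subset X$ be a prime
divisor, $H'$ a semipositive class, and $\Gamma$ a product of $c-1$
semipositive classes. Then
\[
\mv{\alpha^{d-1}}\cdot H'\cdot\Gamma\cdot E\ge
(\mv{\alpha^d}\cdot\Gamma\cdot E)^{1-1/d}\,(H'^d\cdot\Gamma\cdot E)^{1/d}.
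\]
\end{prop}

\begin{proof}
Represent $\Gamma$ by a product $\Theta$ of closed semipositive forms. For
small $\tau>0$ there is a function $u\le0$ with $\omega_u=\tau[E]+\omega'$,
where $\omega'$ is a K\"ahler form. Put $S_t=\omega_{u^{[t]}}\wedge\Theta$.

Since $e^{-\kappa u}$ is integrable for small $\kappa>0$, the norm
$\|u^{[t]}-u\|_{L^1}$ decays exponentially. This gives condition (i) of Lemma
\ref{limit}. Lemma \ref{cap} with $q=1$ and $Q=\mv{T_l^d}\wedge\Theta$ bounds
the upper limit in condition (ii) by
\[
\frac2\eta\,A_l^d\cdot F_l\cdot\Gamma\le\frac C\eta\,\rho_{d,l},
\]
which tends to zero by Lemma \ref{num}(a). So $\DD(\omega_u\wedge\Theta)=0$,
and hence $\DD([E]\wedge\Theta)=0$.

Let $E_j\subset X_j$ be the strict transform of $E$. Since
$E\not\subseteq Z_j$, the last equality says that
\[
\mv{\alpha^d}\cdot\Gamma\cdot E=\lim_{j\to\infty}A_j^d\cdot\Gamma\cdot E_j .
\]
We have $\pi_j^*E\ge E_j$. Applying \eqref{KT} on a resolution of $E_j$, we
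get
\[
A_j^{d-1}\cdot H'\cdot\Gamma\cdot\pi_j^*E\ge
(A_j^d\cdot\Gamma\cdot E_j)^{1-1/d}(H'^d\cdot\Gamma\cdot E)^{1/d}.
\]
Let $j\to\infty$.
\end{proof}

\section{Invariant restricted volumes and the non-nef locus}

\subsection{Null divisors}
Let $E$ be an effective $\RR$-divisor on a model $Y$, and let $G$ be a
K\"ahler class on $Y$. We have $R^d\cdot E\cdot G^{c-1}\ge0$, and we call $E$
\emph{null} if equality holds. Thus $E$ is null if and only if all its
components are null.

Let $\mu_j:Y_j\to Y$ be a model dominating $X_j$. For a smooth closed real
$(c-1,c-1)$-form $\Theta$ on $Y$,
\begin{equation}\label{bound}
|A_j^d\cdot E\cdot\{\Theta\}|
=\Big|\int_{\mu_j^*E}a_j^d\wedge\mu_j^*\Theta\Big|
\le C_\Theta\,A_j^d\cdot E\cdot G^{c-1}.
\end{equation}
So $E$ is null if and only if $\mv{(\pi^*\alpha)^d}\cdot\{E\}=0$ in the
cohomology of $Y$, where $\pi:Y\to X$. In particular, the notion does not
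depend on $G$.

\begin{lemm}\label{pull}
Let $\mu:Y'\to Y$ be a modification. Then $E$ is null if and only if $\mu^*E$
is null.
\end{lemm}

\begin{proof}
If $\mu^*E$ is null, then so is $E$ by \eqref{bound}. Assume that $E$ is null,
and let $G'$ be a K\"ahler class on $Y'$. We prove
$R^d\cdot E\cdot G'^iG^{c-1-i}=0$ by induction on $i$. Suppose that this holds
for some $i\le c-2$, and consider the form
\[
b(x,y)=R^d\cdot x\cdot y\cdot G'^iG^{c-2-i}
\]
on $H^{1,1}(Y',\RR)$. It is a limit of forms with at most one positive
eigenvalue, so it has the same property. It is nonnegative when $x$ is
pseudo-effective and $y$ is nef. We know that $b(E,G)=0$. Since $CG\pm E$ are
nef for large $C$, it follows that $b(E,E)=0$. We must show that $b(E,G')=0$.

If $b(G,G)>0$, then $b$ is negative semidefinite on $G^\perp$. The isotropic
vector $E\in G^\perp$ then lies in the kernel of $b$. If $b(G,G)=0$, choose
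$C$ so large that $CG-G'$ is also pseudo-effective, which is possible because
$G$ is big on $Y'$. Then $0\le b(E,G')\le Cb(G,G')\le C^2b(G,G)=0$.
\end{proof}

\subsection{Divisors over the non-nef locus}
We treat the two main theorems together. For Theorem \ref{main2}, let
$\HH^p(Y)=H^{p,p}(Y,\RR)$. For Theorem \ref{main}, where all models are
projective, let $\HH^p(Y)$ be the real span of the classes of algebraic cycles
of codimension $p$. All K\"ahler classes below, including $H$, are chosen in
$\HH^1$. Consider the condition
\begin{equation}\tag{C}
R^d\cdot\xi=\mv{\alpha^d}\cdot\pi_*\xi\quad
\text{for every model }\pi:Y\to X\text{ and every }\xi\in\HH^c(Y).
\end{equation}

\begin{prop}\label{key}
Assume {\rm(C)}. Then every prime divisor $E$ on a model $\pi:Y\to X$ with
$\pi(E)\subseteq E_{nn}(P)$ is null.
\end{prop}

\begin{proof}
Put $Z=\pi(E)$ and $z=\dim Z\le n-2$. We argue by induction on $z$. If $z<d$,
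then $\pi_*(E\cdot G^{c-1})=0$, and $E$ is null by (C). So let $z\ge d$.

\smallskip
\textbf{Step 1: reduction to one number.}
Let $X'\to X$ be an embedded resolution of $Z$ which is isomorphic over the
general point of $Z$, and let $Z'$ be the strict transform of $Z$. Let
$Y_0\to X'$ be the blow-up of $Z'$. Its exceptional divisor $E_0$ is a
$\PP^f$-bundle over $Z'$, where $f=n-1-z\ge1$.

It suffices to show that $E_0$ is null. Indeed, take a model dominating $Y$
and $Y_0$. Each component of the pull-back of $E$ either is a component of the
pull-back of $E_0$, or maps to a proper subvariety of $Z$. So Lemma \ref{pull}
and the induction hypothesis apply.

Choose K\"ahler classes $H'$ on $X'$ and $G$ on $Y_0$, with $G$ of degree one
on the lines in the fibers of $E_0$. By (C), for $\xi\in\HH^c$ on a model over
$X'$, the number $R^d\cdot\xi$ depends only on the push-forward of $\xi$ to
$X'$. Put
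\[
v:=R^d\cdot Z'\cdot H'^{z-d}=R^d\cdot E_0\cdot G^fH'^{z-d}\ge0,\qquad
h:=Z'\cdot H'^z>0 .
\]
Let $\omega_G\in G$ and $\omega'\in H'$ be K\"ahler forms. On $E_0$, which has
dimension $z+f$, the form $\omega'$ has constant rank $z$. Diagonalize the two
forms simultaneously at a point of $E_0$. Any set of $c-1=f+z-d$ directions
contains at least $z-d$ in which $\omega'$ is positive. Hence
$\omega_G^f\wedge\omega'^{z-d}\ge\e\,\omega_G^{c-1}$ on $E_0$ for some $\e>0$,
and so $v\ge\e R^d\cdot E_0\cdot G^{c-1}$. It remains to prove that $v=0$.

\smallskip
\textbf{Step 2: intersection numbers over $Z'$.}
Put $\Xi=G^{f-1}H'^{z-d}$, a product of $c-2$ classes. Fix $j$. Let
$\pi':Y'\to X$ be a model dominating $Y_0$ and $X_j$, and write the pull-back
of $E_0$ as $\sum_{i\ge1}m_iE_i$ with $E_i$ prime.

The push-forward of $E_i\cdot G^{f-1}$ to $X'$ is zero, because it is
represented by a closed positive current of dimension $z+1$ supported on $Z'$.
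So (C) gives
\begin{equation}\label{zero}
R^d\cdot E_i\cdot\Xi\cdot H'=0\quad(i\ge1),\qquad
R^d\cdot E_0\cdot\Xi\cdot H'=0 .
\end{equation}
The push-forward of $E_i\cdot A_j\cdot G^{f-1}$ to $X'$ is $e_i\{Z'\}$ for some
$e_i\ge0$. Since $B_j-A_j$ comes from $X$, the class
$E_i\cdot B_j\cdot G^{f-1}$ has the same push-forward. As $B_j\in\HH^1$,
condition (C) gives $R^d\cdot E_i\cdot B_j\cdot\Xi=e_iv$. By \eqref{zero},
\[
0\le R^d\cdot E_i\cdot(B_j-A_j)\cdot\Xi\le C\,R^d\cdot E_i\cdot H'\cdot\Xi=0 .
\]
Therefore
\begin{equation}\label{prop}
R^d\cdot A_j\cdot\Xi\cdot E_i=e_iv,\qquad
H'^d\cdot A_j\cdot\Xi\cdot E_i=e_ih .
\end{equation}

Let $\nu_j$ be the generic Lelong number of $T_j$ along $Z$. The current $T_j$
has no divisorial part, and no exceptional divisor of $X'\to X$ contains $Z'$.
So the push-forward of $A_j$ to $Y_0$ is the sum of $-\nu_jE_0$ and a class
coming from $X'$. It follows that
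\begin{equation}\label{sum}
\sum_im_ie_i=\nu_j .
\end{equation}

\smallskip
\textbf{Step 3: the inequality.}
We claim that Proposition \ref{teissier} applies to $(Y',\pi'^*\alpha)$. Let
$F'_l$ be the divisors attached to this pair as in subsection
\ref{sec-approx}, for a K\"ahler class $H_{Y'}$. They are exceptional over
$Y'$, so $F_l'\cdot H_{Y'}^{c-1}$ pushes forward to zero. By (C) we have
$R^d\cdot F'_l\cdot H_{Y'}^{c-1}=0$, and Lemma \ref{num}(c) proves the claim.

Apply the proposition to each $E_i$ with $\Gamma=A_j\cdot\Xi$, multiply by
$m_i$, and add. By \eqref{prop} and \eqref{sum},
\[
R^{d-1}\cdot A_j\cdot E_0\cdot\Xi\cdot H'\ge\nu_j\,v^{1-1/d}h^{1/d}.
\]
Now let $j\to\infty$. The class of $E_0$ is a difference of K\"ahler classes
on $Y_0$. So by \eqref{sandwich} the left side tends to
$R^d\cdot E_0\cdot\Xi\cdot H'$, which is zero by \eqref{zero}. The numbers
$\nu_j$ increase. They are eventually positive, since
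$Z\subseteq\bigcup_jZ_j$ implies $Z\subseteq Z_j$ for large $j$. If $d\ge2$ we
conclude that $v=0$. If $d=1$ we get a contradiction, so the case $z\ge d$
does not occur.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Assume (1). Then $(\mathrm O_k)$ holds for $d\le k\le n-1$, and (2) follows
from Proposition \ref{linear} and Lemma \ref{approx}(b). The case $k=n$ is
trivial, since $S$ is then a constant. Clearly (2) implies (3).

Assume (3). Let $\Theta$ be a smooth closed positive $(c,c)$-form on a model
$\pi:Y\to X$. For large $C$, the current $\pi_*\Theta+C\omega^c$ is
cohomologous to a smooth positive form, and it has $L^1$ coefficients. By (3)
and additivity,
$\vol_{X|\pi_*\Theta}(\alpha)=\mv{\alpha^d}\cdot\pi_*\{\Theta\}$. The classes
$\{\Theta\}$ span $H^{c,c}(Y,\RR)$, so \eqref{R} gives (4).

Condition (4) is (C) for $\HH^p=H^{p,p}$, so it implies (5) by Proposition
\ref{key}.

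Finally, assume (5). Then each $F_j$ is null. On $X_j$ the class $H^c-B_j^c$
is divisible by $F_j$, so $R^d\cdot(H^c-B_j^c)=0$. Lemma \ref{num}(d) gives
(1). \qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{main2}, (1) implies (2). It is clear that (2) implies (3) and
that (3) implies (4). We assume (4) and prove (C) for algebraic classes.
Proposition \ref{key} then gives condition (5) of Theorem \ref{main2}, and
hence (1).

\smallskip
\textbf{Step 1.} \emph{A prime divisor on a model is null if its image $Z$ in
$X$ has dimension less than $d$.}

Let $\pi:Y\to X$ principalize the ideal of $Z$ by blow-ups with centers over
$Z$. There is an effective divisor $F$ with support $\pi^{-1}(Z)$ such that
$mL-F$ is very ample for all large $m$. Take such an $m$ for which $mL$ is very
ample and (4) applies.

Let $W$ be the intersection of $c$ very general members of $|mL-F|$. It is
smooth and irreducible, and is not contained in $\pi^{-1}(\Sigma\cup Z)$. The
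corresponding members of $|mL|$ cut out a scheme $V$ which coincides with
$\pi(W)$ outside $Z$. Every component of $V$ has dimension at least
$d>\dim Z$. So $V$ is an irreducible and generically reduced complete
intersection, and is therefore reduced.

For each $j$, choose a model dominating $Y$ and $X_j$. Since $W$ is very
general, Bertini's theorem shows that its preimage there is smooth of dimension
$d$, with no component in the exceptional locus. Thus
$\int_{V\setminus Z_j}T_j^d=A_j^d\cdot(mL-F)^c$ for all $j$, and Lemma
\ref{approx} gives
\[
\vol_{X|V}(\alpha)=R^d\cdot(mL-F)^c .
\]
In the same way, $\vol_{X|V'}(\alpha)=R^d\cdot(mL)^c$ for the intersection
$V'$ of $c$ very general members of $|mL|$. By (4),
\[
0=R^d\cdot F\cdot\sum_{i=0}^{c-1}(mL)^i(mL-F)^{c-1-i}
\ge R^d\cdot F\cdot(mL-F)^{c-1}.
\]
So $F$ is null. The assertion follows from Lemma \ref{pull} on a common model.

\smallskip
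\textbf{Step 2.} \emph{If $W$ is a $d$-dimensional subvariety of a model
$\pi:Y\to X$ and $\dim\pi(W)<d$, then $R^d\cdot W=0$.}

Pass to a higher model $Y'$ on which the preimage of $\pi(W)$ is a simple
normal crossing divisor. The pull-back of the class of $W$ is represented by a
cycle supported on this divisor \cite[Chapter 8]{Ful98}. It is thus a sum of
classes $\iota_*\{\Theta\}$, where $\iota:E\hookrightarrow Y'$ is a component
and $\Theta$ is a smooth closed real $(c-1,c-1)$-form on $E$. For
$\mu_j:Y_j\to Y'$ dominating $X_j$ we have
\[
A_j^d\cdot\iota_*\{\Theta\}=\int_{\mu_j^*E}a_j^d\wedge\mu_j^*\Theta .
\]
To check this, extend $\Theta$ to a closed form on a tubular neighborhood of
$E$. Its product with a curvature form of $\OO(E)$ supported in that
neighborhood represents $\iota_*\{\Theta\}$, and the Poincar\'e--Lelong formula
applies. As in \eqref{bound}, the integral is bounded in absolute value by
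$C_\Theta\,A_j^d\cdot E\cdot G^{c-1}$, with $G$ a K\"ahler class on $Y'$. This
tends to zero by Step 1.

\smallskip
\textbf{Step 3.} \emph{Condition {\rm(C)} holds.}

We may assume that $\pi:Y\to X$ is a composition of blow-ups with smooth
centers. Consider first a single blow-up with center $Z$ and exceptional
$\PP^f$-bundle $g:E\to Z$. By \cite[Theorem 3.3 and Proposition 6.7]{Ful98},
the Chow group $\mathrm{CH}_d(Y)$ is generated by $\pi^*\mathrm{CH}_d(X)$ and
by the classes $c_1(\OO_E(1))^i\cap g^*\xi$, where $0\le i<f$ and
$\xi\in\mathrm{CH}_{d-f+i}(Z)$. The latter classes are supported over subsets
of dimension less than $d$.

By induction on the number of blow-ups, $\mathrm{CH}_d(Y)$ is in general
generated by $\pi^*\mathrm{CH}_d(X)$ and by subvarieties $W$ with
$\dim\pi(W)<d$. For the first kind of generator, the equality in (C) is
trivial. For the second kind, both sides vanish by Step 2. \qed

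\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{zariski}]
If $P$ is nef, then $F_j=0$ for all $j$, and $(\mathrm O_d)$ holds.

Conversely, suppose that $P$ is nef in codimension $d$ but not nef. Let
$Z\subseteq E_{nn}(P)$ be a subvariety of smallest codimension $k+1$, so that
$d\le k\le n-1$. Every $Z_j$ has codimension at least $k+1$. By
\cite[Chapter III, Sections 4 and 7]{Dem}, the products $T_j^k$ and
$T_j^{k+1}$ are well-defined closed positive currents on $X$, which represent
the cup products, and $\nu(T_j^{k+1},x)\ge\nu(T_j,x)^{k+1}$. The current
$T_j^k$ has no mass on $Z_j$. Hence
\[
T_j^k=\mv{T_j^k},\qquad T_j^{k+1}\ge\mv{T_j^{k+1}}+\nu_j^{k+1}[Z],
\]
where $\nu_j$ is the generic Lelong number of $T_j$ along $Z$. Taking masses
gives $\rho_{k,j}\ge\nu_j^{k+1}Z\cdot H^{n-1-k}$, which does not tend to zero.
So $(\mathrm O_d)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
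Choose $m$ such that $R(mD)$ is generated in degree one, and let $\pi:Y\to X$
principalize the base ideal of $|mD|$. Then $\pi^*D\sim_{\mathbb Q}g^*A+F$,
where $g:Y\to\mathrm{Proj}\,R(D)$ is a morphism, $A$ is ample, and $mF$ is the
fixed part of $|m\pi^*D|$. For a big divisor the minimal multiplicities are
the asymptotic orders of vanishing \cite{Bou04,Nak04}. So $F=N(\pi^*D)$ and
$\mv{(\pi^*D)^d}=g^*A^d$.

It also follows that $E_{nn}(P)$ is the base locus of the mobile part of
$|mD|$, which is the indeterminacy locus. Its preimage in $Y$ is a divisor,
whose image under $g$ is $W$. A component $E$ of this divisor is null if and
only if $\dim g(E)<d$. By Lemma \ref{pull}, condition (5) of Theorem
\ref{main2} is thus equivalent to $\dim W<d$. Now apply Theorem \ref{main}
with $\Sigma=\mathbb B_+(D)$.
\end{proof}

\section{Examples}

\subsection{Independence of the relations}

\begin{exam}\label{flip}
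Let $a,b\ge1$ and $n=a+b+1$. The bundle $Y=\PP(\OO\oplus\OO(1,1))$ over
$\PP^a\times\PP^b$ has a section $E$ with normal bundle $\OO(-1,-1)$.
Contracting $E$ onto $\PP^a$ and onto $\PP^b$ gives morphisms $\pi:Y\to X$ and
$g:Y\to X^+$ to projective manifolds. Let $D$ be the strict transform on $X$
of an ample divisor $A$ on $X^+$. Then $N(D)=0$, and $\pi^*D=g^*A+sE$ with
$s>0$ is the Zariski decomposition of $\pi^*D$. Hence
\[
D\cdot\mv{D^k}-\mv{D^{k+1}}=s\,\pi_*(g^*A^k\cdot E),
\]
which is nonzero exactly for $k=b$.

So the restricted volume of $D$ is a numerical invariant of $V$ exactly in the
dimensions $d>b$. Every value $1\le b\le n-2$ occurs. Moreover,
$E_{nn}(D)=\PP^a$ has codimension $b+1$. Taking $d=b+1$ shows that nefness in
codimension $d-1$ would not suffice in Corollary \ref{zariski}.
\end{exam}

\subsection{Subvarieties on non-projective manifolds}

\begin{exam}\label{torus}
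For every $n\ge3$ we construct a compact K\"ahler $n$-fold $X$ and a big class
$\alpha$ with no Zariski decomposition, such that
\[
\vol_{X|V}(\alpha)=\alpha^{\dim V}\cdot V
\]
for every subvariety $V\not\subseteq E_{nK}(\alpha)$ with $0<\dim V<n$.

\smallskip
\emph{The manifold.}
Let $M$ be a very general complex torus of dimension $n$. Its only proper
subvarieties are points. In coordinates at $0\in M$, consider the ideal
\[
\mathfrak a=(z_1,z_2^2,\dots,z_{n-1}^2,z_n^3).
\]
Its Newton polyhedron has a single compact facet. So its normalized blow-up
$M^+$ has a single exceptional prime divisor, given by the monomial valuation
$v$ with weights $(6,3,\dots,3,2)$. We have $v(\mathfrak a)=6$.

Let $M_0$ be the blow-up of $0$, with exceptional divisor $E_0$, and write
$\mathfrak a\OO_{M_0}=\OO(-E_0)\mathfrak b$. The center of $v$ on $M_0$ is the
point $p=[0:\dots:0:1]\in E_0$. In the coordinates $z_n=t$, $z_i=ty_i$ we have
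\[
\mathfrak b=(y_1,ty_2^2,\dots,ty_{n-1}^2,t^2),\qquad
v(\mathfrak b)=4,\qquad v(\mathfrak m_p)=1 .
\]
The zero set of $\mathfrak b$ has dimension $n-2\ge1$.

Let $X\to M_0$ be a composition of blow-ups with smooth centers over $p$, such
that $v$ is given by a prime divisor $E\subset X$ and
$\mathfrak c=(\mathfrak b+\mathfrak m_p^5)\OO_X$ is invertible. The ideals
$\mathfrak c^{-1}\mathfrak b$ and $\mathfrak c^{-1}\mathfrak m_p^5$ generate
$\OO_X$, and the second one vanishes along $E$. So $\mathfrak a\OO_X$ is
invertible near $E$. Write $\mathfrak a\OO_X=\OO(-D)\mathfrak d$, where the
zero set $Z$ of $\mathfrak d$ has codimension at least two. Then
$Z\ne\emptyset$ and $Z\cap E=\emptyset$.

\smallskip
\emph{The class.}
Let $\psi$ be a function on $M$ which is smooth outside $0$, and equal near
$0$ to
\[
\tfrac12\log\big(|z_1|^2+|z_2|^4+\dots+|z_{n-1}|^4+|z_n|^6\big).
\]
Take a K\"ahler form $\omega_M$ with $\omega_M+dd^c\psi\ge\omega_M/2$. With
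$g:X\to M$ the natural map, put
\[
T=g^*(\omega_M+dd^c\psi)-[D],\qquad\alpha=\{T\}.
\]
The current $T$ has analytic singularities along $Z$. It dominates
$g^*\omega_M/2$, so $\alpha$ is big.

We claim that $T$ has minimal singularities. Any positive current in $\alpha$
has the form $g^*(\omega_M+dd^c\ph)-[D]$, where $\ph$ is $\omega_M$-psh and has
Lelong number at least $6$ along $E$. By Siu's theorem, $\ph-\psi$ is
quasi-psh on the regular part of $M^+$. Since $M^+$ is normal, $\ph-\psi$ is
bounded above, which proves the claim. Therefore $N=0$ and
$E_{nn}(\alpha)=Z\neq\emptyset$. So $\alpha$ has no Zariski decomposition, and
$(\mathrm O_1)$ fails.

\smallskip
\emph{The restricted volumes.}
Let $E'\ne E$ be a $g$-exceptional prime divisor. On $E'\setminus Z$, the form
$T$ is the pull-back of the Fubini--Study form by the map to $\PP^{n-1}$
defined by the generators of $\mathfrak a$. This map factors through $M^+$,
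where $E'$ is contracted. So $\int_{E'\setminus Z}T^{n-1}=0$. By Lemma
\ref{mono}, every K\"ahler current with analytic singularities in $\alpha$ is
then singular along $E'$. That is, $E'\subseteq E_{nK}(\alpha)$.

Now let $V\not\subseteq E_{nK}(\alpha)$ be a subvariety with $0<\dim V<n$. Its
image in $M$ is a point, so $V\subseteq g^{-1}(0)$, and hence $V\subseteq E$.
Since $T$ has minimal singularities and is smooth near $E$, Lemma \ref{mono}
gives
$\vol_{X|V}(\alpha)=\int_VT^{\dim V}=\alpha^{\dim V}\cdot V$.
\end{exam}

\end{document}
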